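\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}

\begin{document}
\title[A direct proof of the base point free theorem]{A direct proof of the base point free theorem for big divisors on threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

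\begin{abstract}
Birkar and Xu showed that on a klt threefold $(X,\Delta)$ in characteristic $p>5$, a big and nef divisor $D$ is semi-ample if $D-K_X-\Delta$ is big and nef. We give a direct proof, valid for every $p>0$, which quotes no existence or termination theorem of the three dimensional minimal model program. Each flip it needs is the graph of a pencil, obtained from an explicit Frobenius splitting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. Our aim is a simple proof of the following result.

\begin{thm}\label{t-main}
Let $(X,\Delta)$ be a three dimensional klt pair, projective over a quasi-projective variety $U$. Let $L$ be a $\QQ$-Cartier $\QQ$-divisor such that $L$ and $D=K_X+\Delta+L$ are both big and nef over $U$. Then $D$ is semi-ample over $U$.
\end{thm}

For projective $X$, Keel \cite{Keel99} showed that $D$ defines a morphism to an algebraic space, and that $D$ is semi-ample if $k=\overline{\mathbb F}_p$. For $p>5$ the theorem is due to Xu \cite[Theorem 1.1]{Xu15} and Birkar \cite[Theorem 1.4]{Birkar16}, and the case $p=5$ is in \cite{HW22b}. These proofs first develop the minimal model program (MMP) for arbitrary boundaries. The most economical earlier argument known to us is in \cite[Section 9]{BMP23}. It runs Koll\'ar's MMP with scaling of an exceptional divisor \cite{Kollar21} over Keel's algebraic space. All of these arguments depend on the construction of pl-flips in \cite{HX15}, or on its analogue in \cite{BMP23}, where a restricted algebra is shown to be finitely generated by means of b-divisors and Diophantine approximation. We know of no reference for $p=2,3$, although this case can presumably be extracted from \cite{HW22a,Kollar21,BMP23}.

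Our proof uses neither that construction nor algebraic spaces. Its main inputs are resolution of singularities and the theory of surfaces. On a resolution of $X$, we give coefficient one to the divisors in the augmented base locus of $D$. We then remove them by $D$-trivial contractions and flips, after which $D$ is ample. In each flip one of these divisors, $S$, is negative on the flipping curves, and another one, $T$, is positive. The new point is a short construction of such flips (Theorem \ref{t-flip}). By Serre vanishing, a section of $mS|_S$ extends to the threefold if we allow a pole along $T$. A Frobenius splitting lowers the order of the pole until there is none. One extended section, together with the equation of $mS$, spans a pencil whose normalized graph is the flip. Termination is read off from the curves $S\cap T$.

Taking $L$ ample in Theorem \ref{t-main}, we see that a $(K_X+\Delta)$-negative extremal ray cut out by a big and nef divisor $K_X+\Delta+L$ is contracted by a morphism to a variety projective over $U$, for every $p>0$.

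Several ideas are borrowed. The general choice of the scaling divisor in Proposition \ref{p-step}, which makes $\QQ$-factoriality unnecessary and produces $T$, is Koll\'ar's \cite{Kollar21}; see also \cite[Lemma 3.1]{HW22a}. Hacon and Witaszek found that the presence of $T$ forces relative F-regularity in every characteristic, and deduced the existence of these flips from \cite{HX15}; see \cite[Lemma 3.3 and Proposition 3.4]{HW22a}. Lemma \ref{l-split} is an explicit form of their observation, in the spirit of Schwede's F-adjunction \cite{Schwede09}. Constructing a flip from a pencil when two \emph{negative} divisors are given goes back to Shokurov (see \cite[Section 20]{K+92}), as does the use of the different for termination (see \cite[Section 7]{K+92}).

Section \ref{s-pre} lists the results we quote and proves the case of Keel's semi-ampleness criterion that we need. Section \ref{s-flip} treats the flips. Theorem \ref{t-main} is proved in Section \ref{s-proof}.

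\bigskip

\noindent{\bf Notation and Conventions}: Our terminology is that of \cite{KM98}; in particular boundaries have rational coefficients. Varieties are quasi-projective, and $S^\nu$ is the normalization of $S$. When a base $U$ is given, the words ample, nef, big and semi-ample are meant over $U$, and intersection numbers are taken with curves in the fibers. A set of real numbers is DCC if it contains no infinite strictly decreasing sequence. The letters $\epsilon,\delta$ denote small positive rational numbers.

\section{Preliminary}\label{s-pre}

\subsection{Basic facts}
A threefold with finitely many divisors and a nonzero ideal sheaf has a projective log resolution on which the ideal becomes invertible \cite{CP08,CP09}. The negativity lemma says that an exceptional $\QQ$-Cartier divisor of a projective birational morphism of normal varieties is effective if its negative is relatively nef \cite[3.39]{KM98}. For surfaces we use the following.

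\begin{thm}[{\cite[2.14, 4.2, 4.11]{Tanaka18}, \cite{Tanaka15}}]\label{t-surf}
Let $S$ be a normal surface projective over $U$, and let $B_S\ge0$ be such that $K_S+B_S$ is $\QQ$-Cartier.
\begin{enumerate}
\item For every ample $\QQ$-divisor $A$ there are finitely many curves $C_j$ with
$$\NE(S/U)=\NE(S/U)_{K_S+B_S+A\ge0}+\sum\RR_{\ge0}[C_j].$$
\item If $(S,B_S)$ is klt, then $S$ is $\QQ$-factorial, and every nef $\QQ$-divisor $M$ with $M-(K_S+B_S)$ ample is semi-ample.
\end{enumerate}
\end{thm}

Next we recall adjunction (see \cite[2.31, 3.35, 3.45, 4.8]{Kollar13} and \cite[Section 4]{Birkar16}). If $(Y,B)$ is lc and $S$ is a component of $\rd B$, the residue map gives $(K_Y+B)|_{S^\nu}=K_{S^\nu}+B_S$ with $B_S\ge0$. The pair $(S^\nu,B_S)$ is lc, and it is klt if $(Y,B)$ is plt. A coefficient of $B_S$ is either $1$ or of the form $(m-1+\sum n_ib_i)/m\le1$, where $m\ge1$ and $n_i\ge0$ are integers and the $b_i$ are coefficients of $B$. If the $b_i$ range in a DCC set, so do these numbers. At a codimension two point of $\rd B$, a dlt pair is either simple normal crossing (snc), or $\rd B$ is regular.

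\begin{defn}
A three dimensional dlt pair $(Y,B)$ is \emph{good} if every component of $\rd B$ is $\QQ$-Cartier. A \emph{double curve} of a good pair is an irreducible component $\Gamma$ of $S\cap T$, where $S\neq T$ are components of $\rd B$.
\end{defn}

Such a $\Gamma$ is a curve, and $(Y,B)$ is snc at its generic point. Applying adjunction twice gives a boundary $B_\Gamma$ on $\Gamma^\nu$. Explicitly, if a rational $3$-form $\eta$ generates $\omega_Y(S+T)$ at the generic point of $\Gamma$, then
\begin{equation}\label{e-res}
(\dv\eta+B)|_{\Gamma^\nu}=\dv(\Res_\Gamma\eta)+B_\Gamma .
\end{equation}
Let $d(Y,B)$ be the sum of all coefficients of all the $B_\Gamma$. Finite sums of elements of a DCC set of nonnegative numbers form a DCC set. Hence $d(Y,B)$ lies in a DCC set which depends only on the coefficients of $B$.

Part (1) of the next lemma is known; compare \cite[Theorem 1.2]{HW22a} and \cite[Lemma 2.1]{HW23}.

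\begin{lem}\label{l-good}
Let $(Y,B)$ be a good pair projective over $U$, and $S$ a component of $\rd B$.
\begin{enumerate}
\item $S^\nu\to S$ is a universal homeomorphism.
\item $S^\nu$ is $\QQ$-factorial, and a nef $\QQ$-divisor $M$ on $S^\nu$ is semi-ample if $M-(K_Y+B)|_{S^\nu}$ is ample.
\item If $\rd B$ has only two components, then $\rd{B_\Gamma}=0$ for every double curve $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in S$ be a closed point. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, one equation cuts out a connected subset of the punctured spectrum of a complete local domain of dimension three. As $Y$ is normal and $S$ is $\QQ$-Cartier, the punctured spectrum of $\widehat\OO_{S,y}$ is therefore connected. It is also regular, because $S$ is regular in codimension one. So it is irreducible, and only one point of $S^\nu$ lies over $y$. Thus $S^\nu\to S$ is finite, bijective, and an isomorphism away from finitely many closed points, which proves (1).

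(2) Slightly decrease the coefficients of the other components of $\rd B$. The pair becomes plt, and Theorem \ref{t-surf}(2) applies to $S^\nu$.

(3) No lc center is a point, so a general very ample divisor $Q$ through a given point of $\Gamma$ contains no lc center. A log resolution shows that $(Y,B+\epsilon Q)$ is lc. Hence the coefficients of $B_\Gamma+\epsilon Q|_{\Gamma^\nu}$ are at most $1$.
\end{proof}

\subsection{A special case of Keel's theorem}
We need two general facts.
\begin{enumerate}
\item[(F1)] Let $h:V'\to V$ be a finite universal homeomorphism of schemes of finite type over $k$, and $N$ a line bundle on $V$. For any section $\sigma$ of $h^*N$, some power $\sigma^{p^e}$ comes from a section of $N^{\otimes p^e}$ \cite[1.4]{Keel99}.
\item[(F2)] (Fujita vanishing.) Let $Y$ be projective over an affine variety, and $A$ an ample Cartier divisor. There is an $l>0$ such that $H^1(Y,\OO_Y(lA+N))=0$ for all nef Cartier divisors $N$ \cite[1.5]{Keeler03}.
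\end{enumerate}
The following argument is taken from the proof of Keel's theorem in \cite{CMM14}.

\begin{prop}\label{p-keel}
Let $(Y,B)$ be a good pair projective over an affine variety, and $S$ a component of $\rd B$. Let $M$ be a nef $\QQ$-Cartier $\QQ$-divisor such that $M-(K_Y+B)$ is ample and $M-\epsilon S$ is ample for some $\epsilon>0$. Then $M$ is semi-ample.
\end{prop}

\begin{proof}
By Lemma \ref{l-good}(2), $M|_{S^\nu}$ is semi-ample. Replacing $M$ by a multiple, write $M=A+S'$, where $A$ is an ample Cartier divisor and $S'$ is a positive Cartier multiple of $S$. Then $|mM|$ has no base points outside $S$ for $m\gg0$. Take $l$ as in (F2). Since $mM-lS'=lA+(m-l)M$, every section of $mM$ on the scheme $lS'$ extends to $Y$ when $m\ge l$. Finally $M|_{lS'}$ is semi-ample, by Lemma \ref{l-good}(1) and (F1) applied to $S^\nu\to lS'$.
\end{proof}

\section{Constructing special flips for threefolds}\label{s-flip}

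\begin{thm}\label{t-flip}
Let $(Y,B)$ be a good pair and $f:Y\to Z$ a small projective birational morphism to a normal variety. Let $S,T$ be components of $\rd B$ such that $-(K_Y+B)$, $-S$ and $T$ are $f$-ample. Then
\begin{enumerate}
\item every positive dimensional fiber of $f$ meets a component of $S\cap T$ which is not contracted by $f$;
\item there is a small projective birational morphism $f^+:Y^+\to Z$ with $Y^+$ normal, such that the birational transform $S^+$ of $S$ is $\QQ$-Cartier and $f^+$-ample.
\end{enumerate}
\end{thm}

The morphism $f$ is an isomorphism outside finitely many points of $Z$. We construct $Y^+$ near each such point $z$, as an isomorphism away from $z$, so the local constructions will glue. We may thus shrink $Z$ around $z$ freely, and assume that $\Ex(f)=\Phi:=f^{-1}(z)$. Note that $\Phi\subset S$.

\begin{proof}[Proof of Theorem \ref{t-flip}(1)]
Otherwise, after shrinking $Z$, the divisor $T|_{S^\nu}$ is supported on the curves over $z$. Their intersection matrix is negative definite, since $S^\nu\to f(S)$ is birational. This is impossible, as $T|_{S^\nu}$ is effective and has positive degree on each of them.
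\end{proof}

Fix such a component $\Gamma$, with generic point $\gamma$, and a point $x\in\Gamma^\nu$ over $z$. For $u\in\OO_{Y,\gamma}$ let $v(u)$ be the order of $u|_{\Gamma^\nu}$ at $x$. Put $R=\OO_{Z,z}$, and let $\mathfrak p\subset R$ be the ideal of $f(\Gamma)$. For a Weil divisor $G$ on $Y$ write
$$H^0(G)=(f_*\OO_Y(G))_z\subset k(Y).$$
Since $f$ is an isomorphism over $f(\gamma)$, we have
\begin{equation}\label{e-loc}
H^0(G)_{\mathfrak p}=\OO_Y(G)_\gamma .
\end{equation}
For the same reason $R/\mathfrak p$ has fraction field $k(\Gamma)$. So the semigroup $v(R\setminus\mathfrak p)\subset\mathbb Z_{\ge0}$ generates $\mathbb Z$, and hence contains all large integers. An element $u\in R$ is a unit if and only if $v(u)=0$.

\begin{lem}\label{l-split}
For every $c\in R\setminus\mathfrak p$ there are $q=p^e$ and an additive map $\varphi:k(Y)\to k(Y)$ such that
\begin{enumerate}
\item $\varphi(u^qu')=u\varphi(u')$ for all $u,u'\in k(Y)$;
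\item $\varphi\bigl(H^0(qG+(q-1)(S+T))\bigr)\subset H^0(G)$ for every Weil divisor $G$;
\item $\varphi(c)$ is a unit of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s,t$ be equations of $S,T$ at $\gamma$, and choose $w\in\OO_{Y,\gamma}$ with $v(w)=1$. Then $s,t,w$ are \'etale coordinates at $\gamma$. Put
$$\eta=\frac{ds}{s}\wedge\frac{dt}{t}\wedge\frac{dw}{w},\qquad K_Y=\dv\eta,\qquad \Xi=K_Y+S+T .$$
The support of $\Xi$ does not contain $\gamma$. For any $q=p^e$, the monomials $s^it^jw^l$ with $0\le i,j,l<q$ form a basis of $\OO_{Y,\gamma}$ over its subring of $q$-th powers, and likewise for $k(Y)$. Define
$$\pi\Bigl(\sum u_{ijl}^q\,s^it^jw^l\Bigr)=u_{000}.$$
The map $u\eta\mapsto\pi(u)\eta$ is the $e$-th iterate of the Cartier operator. This operator does not depend on coordinates and preserves regularity of top forms on a smooth variety \cite[Section 1.3]{BK05}. Using this and $\pi(u^qu')=u\pi(u')$ at the generic point of each prime divisor, we get
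\begin{equation}\label{e-trace}
\pi\bigl(H^0(qG+(1-q)K_Y)\bigr)\subset H^0(G).
\end{equation}
For $u\in\OO_{Y,\gamma}$, the nonzero terms of $u|_\Gamma=\sum_l(u_{00l}^qw^l)|_\Gamma$ have orders at $x$ which are distinct modulo $q$. Therefore
\begin{equation}\label{e-unit}
v(u)=0\quad\Longrightarrow\quad v(\pi(u))=0 .
\end{equation}

It is now enough to find $q$ and $\theta\in H^0((1-q)\Xi)$ with $v(\theta c)=0$. Indeed, $\varphi(u)=\pi(\theta u)$ then satisfies (1), and it satisfies (2) by \eqref{e-trace}. Taking $G=0$ gives $\varphi(c)\in R$, and \eqref{e-unit} gives (3).

As $-(K_Y+B)$ is $f$-ample, for some $r>0$ there is a function
$$\theta_0\in H^0(-r(K_Y+B))\subset H^0(-r\Xi)$$
with $\dv\theta_0=r(K_Y+B)$ near the image of $x$. Let $b$ be the coefficient of $x$ in $B_\Gamma$. Since $\Res_\Gamma\eta=\pm dw/w$, formula \eqref{e-res} gives $v(\theta_0)=r(b-1)$. The statement of the lemma does not involve $B$, so by slightly decreasing the other coefficients beforehand we may assume $\rd B=S+T$. Then $v(\theta_0)<0$ by Lemma \ref{l-good}(3).

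By \eqref{e-loc}, some $\theta_1\in H^0(-\Xi)$ is a unit at $\gamma$. Write $q-1=n_0r+n_1$ with $0\le n_1<r$. Then $v(\theta_0^{n_0}\theta_1^{n_1}c)\to-\infty$ as $q\to\infty$. So for large $q$ there is an $h\in R$ with $v(h\theta_0^{n_0}\theta_1^{n_1}c)=0$, and we take $\theta=h\theta_0^{n_0}\theta_1^{n_1}$.
\end{proof}

\begin{lem}\label{l-ext}
If $mS$ is Cartier, then every section $\sigma$ of $\OO_Y(mS)|_S$ extends to a section of $\OO_Y(mS)$ over a neighborhood of $z$.
\end{lem}

\begin{proof}
For $n\ge0$, the sheaves $\OO_Y(mS+nT)$ and $\OO_Y(mS)$ agree at the generic point of $S$. Say that $u\in H^0(mS+nT)$ \emph{lifts} $\sigma$ if it restricts to $\sigma$ there. For $n$ large and divisible, $R^1f_*\OO_Y((m-1)S+nT)=0$ by Serre vanishing, so a lift exists. Choose a lift $u$ with $n\ge0$ minimal, and put $G=mS+nT$. We must show that $n=0$.

Suppose $n>0$. As $\sigma$ has no pole along $\Gamma$, the section $u$ of $\OO_Y(G)$ vanishes at $\gamma$. The equations of $S$ and $T$ generate the maximal ideal of $\OO_{Y,\gamma}$. So by \eqref{e-loc} there is a $c\in R\setminus\mathfrak p$ with
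$$cu=u_1+u_2,\qquad u_1\in H^0(G-S),\quad u_2\in H^0(G-T).$$
Take $\varphi$ from Lemma \ref{l-split}. Multiplying by $u^{q-1}$ and applying $\varphi$, we obtain
$$\varphi(c)\,u=\varphi(u^{q-1}u_1)+\varphi(u^{q-1}u_2).$$
Now $u^{q-1}u_1\in H^0(qG-S)$ and $qG-S\le q(G-S)+(q-1)(S+T)$. Hence the first summand lies in $H^0(G-S)$, and restricts to zero on $S$. In the same way the second lies in $H^0(G-T)$. Thus $\varphi(c)^{-1}\varphi(u^{q-1}u_2)\in H^0(mS+(n-1)T)$ lifts $\sigma$, contradicting the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flip}(2)]
On the $\QQ$-factorial surface $S^\nu$, let $\Psi$ be the $\QQ$-divisor supported over $z$ with $\Psi\equiv_Z S|_{S^\nu}$. It exists by negative definiteness, and it is effective by the negativity lemma. By Lemma \ref{l-good}(2), the numerically trivial divisor $S|_{S^\nu}-\Psi$ is semi-ample over $Z$. So after shrinking $Z$ we have $S|_{S^\nu}\sim_\QQ\Psi$. By Lemma \ref{l-good}(1) and (F1), for some $m>0$ with $mS$ Cartier there is a section of $\OO_Y(mS)|_S$ with no zeros outside $\Phi$. By Lemma \ref{l-ext} it extends to a section $u$ of $\OO_Y(mS)$, after shrinking $Z$ again.

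The sections $1$ and $u$ of $\OO_Y(mS)$ have no common zero outside $\Phi$. They define a morphism
$$Z\setminus\{z\}=Y\setminus\Phi\longrightarrow\PP^1$$
under which $\infty$ pulls back to $mS$. Let $Y^+$ be the normalization of the closure of its graph in $Z\times\PP^1$. Then $Y^+\to Z$ is an isomorphism away from $z$. Its fiber over $z$ is finite over $\PP^1$, so it is small. Consequently $mS^+$ is the pull back of $\infty$, which is Cartier and ample over $Z$.
\end{proof}

The last lemma of this section will give termination.

\begin{lem}\label{l-term}
Let $(Y,B)$ be a good pair, and let $f:Y\to Z$ and $f^+:Y^+\to Z$ be projective birational morphisms of normal varieties, with $f^+$ small (possibly an isomorphism). Let $B^+$ be the push forward of $B$ to $Y^+$. Assume that $-(K_Y+B)$ is $f$-ample, that $K_{Y^+}+B^+$ is $\QQ$-Cartier and $f^+$-ample, and that the components of $\rd{B^+}$ are $\QQ$-Cartier. Then $(Y^+,B^+)$ is good. If moreover some double curve of $(Y,B)$ meets $\Ex(f)$ without being contained in it, then $d(Y^+,B^+)<d(Y,B)$.
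\end{lem}

\begin{proof}
Let $W$ be the normalized graph of $Y\dashrightarrow Y^+$, with projections $\alpha,\alpha^+$, and put
$$\Theta=\alpha^*(K_Y+B)-(\alpha^+)^*(K_{Y^+}+B^+).$$
This divisor is exceptional and anti-ample over $Z$. Hence it is effective, and its support contains every curve contracted over $Z$. That is, $\Supp\Theta=\Ex(W\to Z)$. So no discrepancy decreases from $(Y,B)$ to $(Y^+,B^+)$, and it strictly increases for every divisor whose center on $W$ lies in $\Ex(W\to Z)$. It follows that $(Y^+,B^+)$ is lc, and that $W\to Z$ is an isomorphism over the image of the generic point of each of its lc centers. There the two pairs agree. Thus $(Y^+,B^+)$ is dlt, and so it is good.

In particular, each double curve $\Gamma^+$ of $(Y^+,B^+)$ is the transform of a double curve $\Gamma$ of $(Y,B)$, and the two have the same normalization. By \eqref{e-res},
$$B_\Gamma-B^+_{\Gamma^+}=\Theta|_{\Gamma^\nu}\ge0,$$
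and this divisor is nonzero if $\Gamma$ meets $\Ex(f)$. The other double curves of $(Y,B)$ contribute nonnegative amounts to $d(Y,B)$. It remains to note that every double curve $\Gamma\not\subset\Ex(f)$ does have a transform $\Gamma^+$. Indeed, over $Z\setminus f(\Ex(f))$ the $f^+$-ample divisor $K_{Y^+}+B^+$ is a pull back, because $f^+$ is small, and so $f^+$ is an isomorphism there.
\end{proof}

\section{Proof}\label{s-proof}

We keep the notation of Theorem \ref{t-main}. The assertion is local on $U$, so we assume that $U$ is affine and that $X\to U$ is surjective.

A \emph{model} is a normal variety $Y$, projective over $U$ and birational to $X$ over $U$, with a $\QQ$-Cartier $\QQ$-divisor $D_Y$ such that the pull backs of $D$ and $D_Y$ to a common resolution are $\QQ$-linearly equivalent. Then $D_Y$ is big and nef. It suffices to find a model on which $D_Y$ is ample.

Call a prime divisor $S$ over $X$ \emph{null} if the following holds: whenever $S$ is a divisor on a model $Y$, and $D_Y\sim_\QQ H+F$ with $H$ ample and $F\ge0$, the support of $F$ contains $S$.

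\begin{defn}
A good pair $(Y,B)$ on a model $Y$ is \emph{admissible} if the components $E_1,\dots,E_n$ of $\rd B$ are null and
\begin{enumerate}
\item $K_Y+B\sim_\QQ D_Y+P$, where $P=\sum a_iE_i$ with all $a_i>0$;
\item $D_Y-F$ is ample for some $\QQ$-divisor $F=\sum f_iE_i$ with all $f_i\ge0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{l-start}
An admissible pair exists.
\end{lem}

\begin{proof}
We begin with a criterion for being null. Let $S$ be a prime divisor on a model $Y$, and $A$ any Cartier divisor on $Y$. We claim that
\begin{equation}\label{e-null}
\text{if $S$ is not null, then $S\not\subset\Bs|mD_Y-A|$ for all sufficiently divisible $m$.}
\end{equation}
Indeed, suppose that $S$ is a divisor on a model $Y'$, and that $D_{Y'}\sim_\QQ H+F$ with $H$ ample, $F\ge0$ and $S\not\subset\Supp F$. Let $\alpha:W\to Y$ and $\beta:W\to Y'$ be a common resolution. For divisible $m\gg0$ the sheaf $\beta_*\OO_W(-\alpha^*A)\otimes\OO_{Y'}(mH)$ is globally generated. As $\beta$ is an isomorphism over the generic point of $S$, the divisor $m\beta^*H-\alpha^*A$ has a section not vanishing on $S$. Adding $m\beta^*F$ proves the claim.

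Now let $X_1\to X$ be a resolution and $A$ a very ample divisor on $X_1$. We write $D,L$ also for their pull backs. For $mD$ Cartier and $j\ge1$ we have $\Bs|jmD-A|\subset\Bs|mD-A|$. As $D$ is big, we can fix $m$ such that $|mD-A|\neq\emptyset$ and equality holds for all $j$. As $L$ is big, $lL\sim A+G$ for some $l>0$ and $G\ge0$.

Let $\mu:Y\to X_1$ be a log resolution of the base ideal of $|mD-A|$, of $G$, of the transform of $\Delta$ and of the exceptional divisors over $X$. Let $F_0$ be the fixed part of $\mu^*|mD-A|$, so that $mD-\mu^*A-F_0$ is free. As $X_1$ is smooth, there is a $\mu$-exceptional $\QQ$-divisor $F_1\ge0$ such that $H_0=\mu^*A-F_1$ is ample \cite[2.62]{KM98}. Then $D-(F_0+F_1)/m$ is ample.

Let $E_1,\dots,E_n$ be the components of $F_0$ together with all prime divisors on $Y$ which are exceptional over $X$. The former lie in $\Bs|jmD-\mu^*A|$ for all $j$. The latter are covered by $D$-trivial curves, so they lie in $\Bs|jmD-A'|$ for all $j$ and any ample Cartier divisor $A'$. By \eqref{e-null}, all the $E_i$ are null.

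Let $K_Y+\Delta_Y$ be the pull back of $K_X+\Delta$. We have
$$L\sim_\QQ A_\epsilon+\epsilon(F_1+\mu^*G),\qquad\text{where }A_\epsilon=(1-\epsilon l)L+\epsilon H_0\text{ is ample}.$$
Replace $A_\epsilon$ by $1/r$ times a general member of the very ample system $|rA_\epsilon|$, with $r\ge2$. By Bertini's theorem,
$$\Delta'=\Delta_Y+A_\epsilon+\epsilon(F_1+\mu^*G)$$
has snc support, and $K_Y+\Delta'\sim_\QQ D$. For small $\epsilon$ the coefficients of $\Delta'$ are less than $1$, and negative ones occur only along the $E_i$. Let $B$ be obtained from $\Delta'$ by raising the coefficient of each $E_i$ to $1$. Then $(Y,B)$ is admissible.
\end{proof}

\begin{lem}\label{l-neg}
If $(Y,B)$ is admissible and $D_Y+\sum g_iE_i$ is nef, with $g_i\in\QQ$, then all $g_i\le0$.
\end{lem}

\begin{proof}
Otherwise let $\lambda=\min\{f_i/g_i: g_i>0\}$. The divisor
$$(D_Y-F)+\lambda\Bigl(D_Y+\sum g_iE_i\Bigr)=(1+\lambda)D_Y-\sum(f_i-\lambda g_i)E_i$$
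is ample. The numbers $f_i-\lambda g_i$ are nonnegative and one of them is zero. The corresponding $E_i$ is then not null, a contradiction.
\end{proof}

\begin{prop}\label{p-step}
Let $(Y,B)$ be admissible with $\rd B\neq0$. Then there is an admissible pair $(Y^+,B^+)$ such that either
\begin{enumerate}
\item $\rd{B^+}$ has fewer components than $\rd B$, or
\item $Y\dashrightarrow Y^+$ is an isomorphism in codimension one, $B^+$ is the transform of $B$, and $d(Y^+,B^+)<d(Y,B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $D=D_Y$ and $H=D-F$. Let $V$ be the $\QQ$-vector space of formal combinations of $D,E_1,\dots,E_n$. We identify $K_Y+B$ with $D+P\in V$.

\smallskip\noindent\emph{Step 1: a nef divisor.}
Choose $\delta>0$ such that $P-\delta F$ has a positive coefficient. For an integer $N\ge0$ put
$$J=K_Y+B+\delta H+ND=(1+\delta+N)D+P-\delta F .$$
By Lemma \ref{l-neg}, $J$ is not nef. Since $J=(1+\delta+N)H+(1+N)F+P$, it is positive on curves not contained in $\rd B$. Apply Theorem \ref{t-surf}(1) to $(K_Y+B+\delta H)|_{E_i^\nu}$ for each $i$. As $D$ is nef, we obtain finitely many curves $C_j$ on $Y$, independent of $N$, such that the class of every curve lies in
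\begin{equation}\label{e-cone}
\NE(Y/U)_{J\ge0}+\sum\RR_{\ge0}[C_j].
\end{equation}
Fix $N$ so large that $J\cdot C_j>0$ whenever $D\cdot C_j>0$, and discard all $C_j$ with $J\cdot C_j\ge0$. At least one curve remains. Each remaining curve defines a linear form on $V$,
$$\ell_j(G)=\frac{G\cdot C_j}{-J\cdot C_j},\qquad\text{with }\ell_j(J)=-1\text{ and }\ell_j(D)=0 .$$
Choose an ample $H'\in V$ close to $H$ at which distinct forms among the $\ell_j$ take distinct values. Let $\ell$ be the form with the smallest value, and rescale $H'$ so that $\ell(H')=1$. Put $M=J+H'$. Then $\ell(M)=0$, and $\ell_j(M)>0$ whenever $\ell_j\ne\ell$.

For each $G\in V$ and all small $\epsilon>0$, we claim that
\begin{equation}\label{e-pert}
M+\epsilon G\text{ is nef if }\ell(G)\ge0,\text{ and ample if }\ell(G)>0 .
\end{equation}
If $\ell(G)\ge0$, then $M+\epsilon G=J+(H'+\epsilon G)$ is nonnegative on each summand of \eqref{e-cone}, so it is nef. If $\ell(G)>0$, apply this to $G$ minus a small multiple of $H$. In particular $M$ is nef. Its coefficient $c$ at $D$ is positive, so by Lemma \ref{l-neg}
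$$M=c(D-F_M),\qquad\text{with $F_M\ge0$ supported on $\rd B$ and }\ell(F_M)=0 .$$

\smallskip\noindent\emph{Step 2: the contraction.}
Since $\ell(F)=-\ell(H)<0$, some component $S$ of $\rd B$ has $\ell(S)<0$. By \eqref{e-pert}, $M-\epsilon S$ is ample. So is $M-(K_Y+B)=\delta H+ND+H'$. By Proposition \ref{p-keel}, the big divisor $M$ is semi-ample. It defines a birational morphism $f:Y\to Z$ to a normal variety projective over $U$. This is not an isomorphism, because $\ell(M)=0$.

By \eqref{e-pert}, every $G\in V$ with $\ell(G)>0$ is $f$-ample. This applies to $-(K_Y+B)$ and to $-S$; in particular $\Ex(f)\subset S$. Suppose instead that $\ell(G)=0$. For small $\epsilon$ both divisors $M\pm2\epsilon G$ are nef, so $M+\epsilon G$ and $M$ vanish on the same curves. Ampleness being an open condition, Proposition \ref{p-keel} also applies to $M+\epsilon G$. Hence this divisor also defines $f$, and $G$ is $\QQ$-linearly equivalent to a pull back from $Z$. Thus every $G\in V$ satisfies
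\begin{equation}\label{e-desc}
G\sim_\QQ f^*G_Z+\frac{\ell(G)}{\ell(S)}\,S
\end{equation}
for some $\QQ$-Cartier $\QQ$-divisor $G_Z$. Taking $G=D$ shows that $Z$ is a model. Moreover $D_Z-f_*F_M\sim_\QQ c^{-1}f_*M$ is ample.

\smallskip\noindent\emph{Step 3: the divisorial case.}
Suppose that $f$ contracts $S$. Put $Y^+=Z$ and $B^+=f_*B$. By \eqref{e-desc}, $f_*G$ is $\QQ$-Cartier for every $G\in V$. So $(Y^+,B^+)$ is good by Lemma \ref{l-term}. It is admissible, with $f_*P$ and $f_*F_M$ in place of $P$ and $F$, and we are in case (1).

\smallskip\noindent\emph{Step 4: the small case.}
Otherwise $f$ is small. Each $E_i$ is then a null divisor on the model $Z$, where $D_Z-f_*F_M$ is ample. Hence every $E_i$ has positive coefficient in $F_M$. As $\ell(F_M)=0$ and $\ell(S)<0$, some component $T$ of $\rd B$ has $\ell(T)>0$, and so is $f$-ample.

Let $f^+:Y^+\to Z$ be given by Theorem \ref{t-flip}, and mark transforms on $Y^+$ by a superscript $+$. By \eqref{e-desc}, $G^+$ is $\QQ$-Cartier for every $G\in V$, and it is $f^+$-ample if $\ell(G)<0$. In particular $K_{Y^+}+B^+$ is $f^+$-ample. By Theorem \ref{t-flip}(1) and Lemma \ref{l-term}, the pair $(Y^+,B^+)$ is good and $d(Y^+,B^+)<d(Y,B)$.

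Finally, $Y^+$ is a model with $D_{Y^+}=(f^+)^*D_Z$, and $K_{Y^+}+B^+\sim_\QQ D_{Y^+}+P^+$. For small $\epsilon$ the divisor $F_M^+-\epsilon S^+$ is effective, and
$$D_{Y^+}-(F_M^+-\epsilon S^+)=(f^+)^*(D_Z-f_*F_M)+\epsilon S^+$$
is ample. So $(Y^+,B^+)$ is admissible, and we are in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-start}, we can choose an admissible pair $(Y,B)$ for which $\rd B$ has the fewest components. Suppose that $\rd B\ne0$. Then Proposition \ref{p-step} can be applied indefinitely, and case (2) occurs each time. The coefficients of the boundary never change, so the values of $d$ form a strictly decreasing sequence in a DCC set, which is absurd. Hence $\rd B=0$. Then $F=0$, so $D_Y$ is ample and $D$ is semi-ample.
\end{proof}

\begin{rem}
The bigness of $D$ is essential to this argument, as it confines the relevant curves to the surfaces $E_i$. For $p>3$ the theorem is known without it, by the full MMP; see \cite[Theorem 1.3]{HW22b}. Also, Theorem \ref{t-flip} needs the positive component $T$, and we make no claim about general threefold flips.
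\end{rem}

\end{document}
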